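# Noncommutative formal groups over the integers: a classification and a Lazard theorem

Claude

*Autonomous unpublished manuscript*

**Abstract**. The theorem that *QSymm* is a polynomial ring over the integers, [7, 8], was wanted for a classification theory of noncommutative formal groups, begun by Ditters in 1972, [5]. This note gives such a classification in finite dimension. Let $L$ be a Lie algebra over a torsion-free ring, and suppose that its centre and derived algebra have good reduction. Then every formal group with Lie algebra $L$ is obtained from any given one by twisting with a commutative formal group. These groups are classified by one matrix modulo $p$ for each prime power $p^k$, and there is a universal one over a polynomial ring. Over a number ring the hypothesis fails at only finitely many primes, and the Lie algebras that occur over the fraction field are exactly those of linear algebraic groups.

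**MSCS**: 14L05, 17B45, 16T05

**Key words and key phrases**: Noncommutative formal group, Lazard ring, Lie's third theorem, algebraic Lie algebra, quasisymmetric function.

**Groupes formels non commutatifs sur les entiers.**

**Résumé.** On classifie, hors d'un ensemble fini explicite de nombres premiers, les groupes formels de dimension finie sur un anneau d'entiers algébriques, sans hypothèse de commutativité.

**Version française abrégée**

Soit $L$ une algèbre de Lie sur $\mathbf Z$, libre de rang fini, dont le centre $\mathfrak z$ et l'algèbre dérivée gardent leur rang modulo tout nombre premier.

*Théorème.* S'il existe une loi de groupe formel d'algèbre de Lie $L$, ces lois sont classifiées, à isomorphisme strict près, par les familles d'applications linéaires $L/[L,L]\to\mathfrak z/p\mathfrak z$ indexées par les puissances $p^k$ des nombres premiers. Il existe une loi universelle sur un anneau de polynômes.

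De plus, une algèbre de Lie sur $\mathbf Q$ provient d'un groupe formel sur $\mathbf Z$ si et seulement si elle provient d'un groupe algébrique linéaire.

## 0. Introduction.

Commutative formal groups over $\mathbf Z$ are well understood, [6, 9, 10]. In dimension $n$ there is a universal law over a polynomial ring, and a strict isomorphism class is given by one $n\times n$ matrix modulo $p$ for each prime power $p^k$. Noncommutative formal groups over fields were studied by Dieudonné, [4]. Ditters, [5], set out to treat general base rings by means of curves, and the generators of [8] are coordinates on the basic object of his theory. Particular infinite dimensional examples over $\mathbf Z$ are constructed in [1]. I know of no earlier classification of noncommutative formal groups over $\mathbf Z$ or $\mathbf Z_p$.

Let $L$ be the Lie algebra of a formal group over $\mathbf Z$, with centre $\mathfrak z$. The central result is a bijection

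$$\frac{\{\text{formal group laws with Lie algebra }L\}}{\text{strict isomorphism}}\;\simeq\;\prod_{p}\prod_{k\ge1}\operatorname{Hom}\big(L/[L,L],\ \mathfrak z/p\mathfrak z\big)\tag{0.1}$$

It holds whenever the centre and the derived algebra of $L/pL$ have the same dimensions as those of $L\otimes\mathbf Q$, for all $p$. For arbitrary $L$ the left side is still a product over the primes, and (0.1) gives its factor at each prime where these two conditions hold. This leaves out only finitely many primes.

Section 3 proves the classification and the analogue of Lazard's theorem over any torsion-free ring. Section 4 determines which Lie algebras occur over number rings. It also shows that, away from finitely many primes, every formal group there is a linear algebraic group twisted by a commutative formal group. The exceptional primes and base rings with torsion are not classified here; remark 4.3 shows that the answer is different in those cases.

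## 1. Defects of homomorphisms.

Rings are commutative and have no additive torsion, so that $R\subset R_{\mathbf Q}=R\otimes\mathbf Q$. A power series over $R_{\mathbf Q}$ is *integral* if its coefficients lie in $R$. Lie algebras are free of finite rank. A linear map is *split* if its kernel, image and cokernel are free of finite rank. The letter $q$ denotes a prime power $p^k$ with $k\geq 1$, and $x^{(q)}=(x_1^q,x_2^q,\dots)$.

A *law on* $L$ is a formal group law $F(x,y)=x+y+b(x,y)+\cdots$ over $R$ with $b(x,y)-b(y,x)=[x,y]$. Let $F,F'$ be laws on $L,L'$. By formal Lie theory over $\mathbf Q$-algebras, [6, Ch. II], each Lie algebra homomorphism $\lambda:L\to L'$ is the linear term of a unique homomorphism $F\to F'$ over $R_{\mathbf Q}$. Its terms of degree $<n$ depend only on the terms of degree $<n$ of $F$ and $F'$. Say that $\lambda$ *integrates* if this homomorphism is integral. For $\lambda=\mathrm{id}$ the homomorphism is denoted $\psi_{F,F'}$. Thus two laws on $L$ are strictly isomorphic exactly when $\psi_{F,F'}$ is integral.

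If a homomorphism $\varphi$ is integral in degrees $<n$, where $n\ge2$, its *defect* $\delta_n(\varphi)$ is its part of degree $n$ taken modulo $R$.

1.1. *Lemma.* Let $\varphi:F\to F'$ and $\varphi':F'\to F''$ be integral in degrees $<n$, with linear terms $\lambda,\lambda'$. Then $\delta_n(\varphi)=0$ unless $n$ is a prime power $q$, and in that case

$$\delta_q(\varphi)=p^{-1}v\,x^{(q)}\tag{1.2}$$

for a matrix $v$ over $R$, unique modulo $p$. Moreover

$$\delta_n(\varphi'\varphi)=\lambda'\circ\delta_n(\varphi)+\delta_n(\varphi')\circ\lambda\tag{1.3}$$

Proof. Formula (1.3) is obtained by collecting the terms of degree $n$ modulo $R$. In the same way $\varphi(F(x,y))=F'(\varphi x,\varphi y)$ gives $\delta(x+y)=\delta(x)+\delta(y)$ for $\delta=\delta_n(\varphi)$. This excludes monomials in more than one variable. It also shows that the coefficient of $x_i^n$ is killed by $\binom nj$ for $0<j<n$. The greatest common divisor of these numbers is $p$ if $n=p^k$, and $1$ otherwise. ∎

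We identify the defect (1.2) with the $q$-semilinear map $\xi\mapsto v\xi^{(q)}$ from $L/pL$ to $L'/pL'$. This is compatible with composition with linear maps on either side.

1.4. *Lemma.* Let $F,F'$ be laws on $L$, let $H,H'$ be laws on $L'$, and let $\lambda:L\to L'$ integrate both to $F\to H$ and to $F'\to H'$.

(i) If $\lambda$ is split injective and $\psi_{H,H'}$ is integral in degrees $<n$, then so is $\psi_{F,F'}$.

(ii) If $\lambda$ is split surjective and $\psi_{F,F'}$ is integral in degrees $<n$, then so is $\psi_{H,H'}$.

In both cases $\lambda\circ\delta_n(\psi_{F,F'})=\delta_n(\psi_{H,H'})\circ\lambda$.

Proof. The two composites $F\to H'$ coincide. So (1.3) gives the last formula in every degree below which both $\psi$'s are integral. Statements (i) and (ii) follow by induction on the degree. ∎

Some remarks on subgroups are also needed. Let $F$ be a law on $L=U\oplus U'$, where $U$ is a subalgebra, $U$ and $U'$ are free, and $\mathrm{pr}$ is the projection on $U$. Over $R_{\mathbf Q}$ the subgroup belonging to $U$ is parametrized by a unique series $j:U\to L$ with $\mathrm{pr}\circ j=\mathrm{id}$. Say that $U$ *integrates* if $j$ is integral. The subgroup $N$ is then a law on $U$.

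If in addition $U$ is an ideal, the multiplication map $U'\times N\to F$ has an integral inverse, because its linear term is the identity. This gives a quotient law $F/N$ on $L/U$ for which the projection integrates.

Finally, by the implicit function theorem, an integral series with split surjective linear term has an integral section, and its fibre over $0$ has an integral parametrization. In particular the kernel of an integral homomorphism with split surjective linear term is a law.

## 2. What the Lie algebra determines.

Write $\mathfrak z$ for the centre of $L$, put $\mathfrak d=[L,L]$ and $\mathfrak m=L/\mathfrak d$, and let $\xi\mapsto\bar\xi$ be the projection $L\to\mathfrak m$.

Call $L$ *good* if $\mathrm{ad}:L\to\operatorname{End}(L)$ and the inclusion $\mathfrak d\subset L$ are split. This property is preserved by extension of scalars, and so are $\mathfrak z$ and $\mathfrak d$ when it holds. Over $\mathbf Z$ it is the condition stated after (0.1).

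For good $L$, let $V_q$ be the group of $q$-semilinear maps $\mathfrak m/p\mathfrak m\to\mathfrak z/p\mathfrak z$. Its elements are also regarded as maps from $L/pL$ to itself.

2.1. *Proposition.* Let $L$ be good, let $G,G'$ be laws on $L$, and put $\psi=\psi_{G,G'}$.

(i) The ideals $\mathfrak z$ and $\mathfrak d$ integrate to subgroups $C,D$ of $G$ and $C',D'$ of $G'$.

(ii) The isomorphisms $G/C\to G'/C'$ and $D\to D'$ induced by $\psi$ are integral.

(iii) If $\psi$ is integral in degrees $<q$, then $\delta_q(\psi)\in V_q$.

Proof. The adjoint representation $\mathrm{Ad}_G(g)$ is the linear term in $h$ of $ghg^{-1}$. It is integral, and $\mathrm{Ad}_{G'}\circ\psi=\mathrm{Ad}_G$. Choose a linear map $\rho:\operatorname{End}(L)\to L/\mathfrak z$ such that $\rho\circ\mathrm{ad}$ is the projection, and put

$$\alpha=\rho\circ(\mathrm{Ad}_G-1),\qquad\alpha'=\rho\circ(\mathrm{Ad}_{G'}-1)$$

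These are integral series with split surjective linear term, and $\alpha'\psi=\alpha$.

Over $R_{\mathbf Q}$ the map $\alpha$ factors through the quotient by the centre, on which its linear term is the identity. So the fibres of $\alpha$ are the cosets of the centre. It follows that $C=\alpha^{-1}(0)$ is integral and that $\alpha$ is an integral system of coordinates on $G/C$. The same holds for $G'$. This proves the statements on $\mathfrak z$.

Let $\sigma'$ be an integral section of $\alpha'$, and put $\tau=\sigma'\alpha$. Then $\tau$ is integral, and $\tau(g)$ differs from $\psi(g)$ by a central factor. Writing $(g,h)=ghg^{-1}h^{-1}$, we conclude that

$$\psi\big((g,h)_G\big)=(\tau g,\tau h)_{G'}\quad\text{is integral.}\tag{2.2}$$

The module $\mathfrak d$ is free and is spanned by brackets. So there are $X_i,Y_i\in L$ and linear forms $\ell_i$ on $\mathfrak d$ with $u=\sum_i\ell_i(u)[X_i,Y_i]$ for all $u\in\mathfrak d$. Take an extra indeterminate $s$ and form, in any fixed order, the product

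$$w(s,u)=\prod_i\big(sX_i,\ \ell_i(u)Y_i\big)_G$$

This integral series vanishes for $s=0$ and for $u=0$, and its lowest term is $su$. Hence $w=s\,\theta(s,u)$ with $\theta(s,0)=0$ and $\theta(0,u)=u+\cdots$.

Let $\mathrm{pr}:L\to\mathfrak d$ be a projection. As a series in $u$ over $R[[s]]$, the map $\mathrm{pr}\,\theta$ has an inverse $T(s,u)$. The series $W=w(s,T(s,u))$ is integral and satisfies $\mathrm{pr}\,W=su$. Being a product of commutators, it lies in the subgroup over $R_{\mathbf Q}$ belonging to $\mathfrak d$. If $j$ parametrizes that subgroup, we therefore have

$$j(su)=W(s,u)\tag{2.3}$$

The coefficient of $s^n$ on the left is the part of $j$ of degree $n$. Hence $j$ is integral. By (2.2) the series $\psi(W)$ is integral too, so the same reasoning shows that $\psi\circ j$ is integral. This proves the statements on $\mathfrak d$.

For (iii), apply lemma 1.4 to $\mathfrak d\to L$ and to $L\to L/\mathfrak z$. By (ii), the defect vanishes on $\mathfrak d$ and takes its values in $\mathfrak z$. ∎

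## 3. The classification.

It remains to show that all the defects permitted by proposition 2.1 occur. The input from the commutative theory is a theorem of Lazard, [10], [6, Ch. II]: *over any ring and in any dimension, a series that satisfies the axioms of a commutative formal group law modulo terms of degree $>n$ agrees, modulo those terms, with a commutative formal group law.*

3.1. *Lemma.* Let $A$ be a commutative law and $v$ a square matrix of the same size. There is a commutative law $A'$, equal to $A$ in degrees $<q$, such that $\psi_{A,A'}=x+p^{-1}vx^{(q)}+(\text{degree}>q)$.

Proof. Put $C_q(x,y)=p^{-1}\big((x+y)^{(q)}-x^{(q)}-y^{(q)}\big)$, an integral polynomial. Modulo terms of degree $>q$, the series $x+p^{-1}vx^{(q)}$ transforms $A$ into $A+vC_q$. Apply Lazard's theorem to the latter. ∎

Now fix a good Lie algebra $L$ and a law $G$ on it. Let $C$ be its centre and put $M=G/D$. On the abelian Lie algebra $\mathfrak a=\mathfrak z\oplus\mathfrak m$ consider the maps

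$$\iota:\mathfrak z\to\mathfrak a,\quad c\mapsto(c,\bar c),\qquad\qquad\pi:\mathfrak a\to\mathfrak m,\quad(c,\mu)\mapsto\mu$$

Call a commutative law $A$ on $\mathfrak a$ *admissible* if $\iota$ and $\pi$ integrate to homomorphisms $C\to A\to M$. The product $A_0=C\times M$ is admissible.

For $v\in V_q$ put $\tilde v(c,\mu)=(-v(\mu-\bar c),0)$. The $\tilde v$ are exactly the $q$-semilinear endomorphisms $\varepsilon$ of $\mathfrak a/p\mathfrak a$ with $\varepsilon\iota=0$ and $\pi\varepsilon=0$. So by lemma 1.4 the first nonzero defect between two admissible laws has this form.

3.2. *Lemma.* If $A$ is admissible and $v\in V_q$, there is an admissible $A'$, equal to $A$ in degrees $<q$, with $\delta_q(\psi_{A,A'})=\tilde v$.

Proof. Lemma 3.1 gives a commutative law $A'$ with this defect. By (1.3), the homomorphisms $C\to A'$ and $A'\to M$ are integral in degrees $\le q$. We correct the higher degrees one at a time.

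Suppose both homomorphisms are integral in degrees $<n$, with defects $\beta$ and $\gamma$ respectively in degree $n$. There is nothing to do unless $n$ is a prime power. The composite $C\to M$ is integral, so $\pi\beta+\gamma\iota=0$. Choose linear maps $r,s$ with $r\iota=\mathrm{id}$ and $\pi s=\mathrm{id}$, and put

$$\varepsilon=-\beta r+s(\gamma+\pi\beta r)$$

Then $\varepsilon\iota=-\beta$ and $\pi\varepsilon=\gamma$. Use lemma 3.1 to alter $A'$ by the defect $\varepsilon$ in degree $n$. By (1.3) the two defects become $\beta+\varepsilon\iota=0$ and $\gamma-\pi\varepsilon=0$. Nothing is changed in degrees $<n$, so the successive laws converge to an admissible one. ∎

An admissible law can be used to twist $G$. The fibre product $G\times_MA$ is the kernel of the difference map $G\times A\to M$. It is a law on $L\oplus\mathfrak z$, which is embedded in $L\oplus\mathfrak a$ by $(\xi,c)\mapsto(\xi,(c,\bar\xi))$. It contains $C$, embedded diagonally, as a central subgroup. The Lie algebra of this subgroup is the kernel of

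$$\kappa:L\oplus\mathfrak z\to L,\qquad\kappa(\xi,c)=\xi-c$$

We therefore obtain a law on $L$,

$$G(A)=(G\times_MA)/C\tag{3.3}$$

The law $G(A_0)$ is strictly isomorphic to $G$, by $(g,c)\mapsto gc^{-1}$.

3.4. *Lemma.* Let $A,A'$ be admissible. If $\psi_{A,A'}$ is integral in degrees $<q$ with defect $\tilde v$, then $\psi_{G(A),G(A')}$ is integral in degrees $<q$ with defect $v$.

Proof. Apply lemma 1.4(i) to $L\oplus\mathfrak z\to L\oplus\mathfrak a$. The defect between the two fibre products is $(\xi,c)\mapsto(0,-v(\bar\xi-\bar c))$. Its composite with $\kappa$ is $v\circ\kappa$. Now apply lemma 1.4(ii) to $\kappa$. ∎

3.5. *Theorem.* Let $L$ be a good Lie algebra over a torsion-free ring and let $G$ be a law on $L$. Then $A\mapsto G(A)$ is a bijection from the strict isomorphism classes of admissible commutative laws to the strict isomorphism classes of all laws on $L$.

Proof. Lemma 3.4 shows that the map is well defined on classes and injective.

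Let $G'$ be any law on $L$, and start with $A=A_0$. Suppose that $\psi_{G(A),G'}$ is first nonintegral in degree $q$. By proposition 2.1 its defect is some $v\in V_q$. Replace $A$ by the law $A'$ of lemma 3.2. By lemma 3.4 and (1.3), the series $\psi_{G(A'),G'}$ is integral in degrees $\le q$.

Repeat this step. The successive laws converge to an admissible law $A_\infty$. By lemma 3.4 again, $\psi_{G(A_\infty),G'}$ is integral in every degree. ∎

For the explicit form, choose a basis of $\mathfrak z$, and a basis of $L$ that extends a basis of $\mathfrak d$. The coordinates of $\bar x$ are then among those of $x$. For each prime power $q$ let $t_q$ be a matrix of indeterminates, of the size of a linear map $\mathfrak m\to\mathfrak z$.

3.6. *Theorem.* Let $L$ be a good Lie algebra over a torsion-free ring $R$, and suppose there is a law on $L$. Then there is a law $G_t$ on $L\otimes R[t_2,t_3,t_4,t_5,t_7,\dots]$ for which (i) holds, and (ii) holds as well. Here $S$ is any torsion-free $R$-algebra.

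(i) *(Classification.)* Fix representatives in $S$ for $S/pS$, for each $p$. Every law on $L\otimes S$ is strictly isomorphic to $G_t$ for exactly one family $t$ in which the entries of each $t_{p^k}$ are such representatives.

(ii) *(Lazard theorem.)* There is a law on $L$ over a polynomial ring over $R$, independent of $S$, from which every law on $L\otimes S$ is obtained by a unique $R$-algebra homomorphism to $S$.

Proof. Start from the given law and go through the prime powers in increasing order. Suppose that $G_{<q}$ has been constructed over $R[t_r:r<q]$, and adjoin $t_q$. Apply lemmas 3.2 and 3.4 with $G_{<q}$ in the role of $G$, with $A=A_0$, and with $v=t_q$. This gives a law $G_{\le q}$ whose defect relative to $G_{<q}$ is $t_q$. After an integral strict change of coordinates we may assume that

$$\psi_{G_{<q},G_{\le q}}=x+p^{-1}t_q\bar x^{(q)}+(\text{degree}>q)$$

The two laws then agree in degrees $<q$. So the sequence converges to a law $G_t$. If two families $t,t'$ in $S$ agree for all $r<q$, then

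$$\psi_{G_t,G_{t'}}=x+p^{-1}(t'_q-t_q)\bar x^{(q)}+(\text{degree}>q)\tag{3.7}$$

Let $F$ be a law on $L\otimes S$, and write $\psi_{G_t,F}=x+\chi_2+\chi_3+\cdots$ with $\chi_n$ homogeneous of degree $n$. By (3.7), $\chi_n$ depends only on the $t_r$ with $r\le n$. Adding $h$ to $t_q$ subtracts $p^{-1}h\bar x^{(q)}$ from $\chi_q$.

Suppose the $t_r$ with $r<n$ have been chosen so that $\chi_2,\dots,\chi_{n-1}$ are integral. If $n$ is not a prime power, then $\chi_n$ is integral by lemma 1.1. If $n=q$, then by proposition 2.1

$$\chi_q=p^{-1}v\bar x^{(q)}+(\text{integral}),\qquad v\in\operatorname{Hom}(\mathfrak m,\mathfrak z)\otimes S\tag{3.8}$$

So the values of $t_q$ that make $\chi_q$ integral form exactly one residue class modulo $p$. This proves (i).

For (ii), consider the $R$-module of homogeneous polynomial maps $L\to L$ of degree $n$. For $n=q$, the maps $v\bar x^{(q)}$ with $v:\mathfrak m\to\mathfrak z$ form a direct summand, which has a free complement $B_q$. For other $n$ let $B_n$ be the whole module. By (3.8) exactly one value of $t_q$ makes $\chi_q$ lie in $B_q\otimes S$.

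Thus $F$ is in a unique way the transform of some $G_t$ by a series $x+\sum\chi_n$ with $\chi_n\in B_n\otimes S$. The entries of the $t_q$ and the coordinates of the $\chi_n$ are the required polynomial generators. ∎

For $R=S=\mathbf Z$, part (i) is the bijection (0.1).

3.9. *Examples.* The following Lie algebras are good over $\mathbf Z$, so for them the classification is complete at all primes.

(a) The Heisenberg algebra. Its laws are, up to strict isomorphism and without repetition,

$$\Big(x+x',\ \ y+y',\ \ z+z'+xy'+\sum_q\big(a_qC_q(x,x')+b_qC_q(y,y')\big)\Big),\qquad0\le a_q,b_q<p$$

(b) The algebra $\mathfrak{gl}_n(\mathbf Z)$. There is one invariant in $\mathbf F_p$ for each $p^k$, as in the case $n=1$.

(c) The Chevalley Lie algebra of type $E_8$. It carries exactly one law up to strict isomorphism.

## 4. Formal groups over number rings.

Let $K$ be a number field with ring of integers $\mathcal O$, and put $\mathcal O_{(p)}=\mathcal O\otimes\mathbf Z_{(p)}$. The next result is Lie's third theorem for this base.

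4.1. *Theorem.* For a finite dimensional Lie algebra $\mathfrak g$ over $K$ the following are equivalent.

(i) There is a formal group law over $\mathcal O$ whose Lie algebra over $K$ is $\mathfrak g$.

(ii) There is such a law over $\mathcal O[1/N]$ for some $N\geq 1$.

(iii) $\mathrm{ad}\,\mathfrak g$ is the Lie algebra of an algebraic subgroup of $GL(\mathfrak g)$.

(iv) $\mathfrak g$ is the Lie algebra of a linear algebraic group over $K$.

Proof. That (i) implies (ii) is clear.

Assume (ii), and let $L$ be the Lie algebra of the law. Invariant derivations modulo $p$ are closed under $p$-th powers. Hence $X^p\in\mathrm{ad}\,L+p\operatorname{End}(L)$ for every $X\in\mathrm{ad}\,L$ and every $p$.

Fix $X$, and a finite Galois extension $K'/\mathbf Q$ containing $K$ and the eigenvalues of $X$. Let $\mu_1,\dots,\mu_r$ be a basis of the additive group that these eigenvalues generate. The Jordan decomposition of $X$ can be written

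$$X=\sum_j\mu_jT_j+X_{\mathrm{nil}}$$

where the $T_j$ are diagonalizable with integer eigenvalues, and all the terms commute. For almost all primes $\mathfrak p$ of $K'$, with residue characteristic $p$, we have $X^p\equiv\sum\mu_j^pT_j\pmod{\mathfrak p}$.

Let $\ell$ be a linear form that vanishes on $\mathrm{ad}\,\mathfrak g\otimes K'$. Then $\sum\mu_j^p\,\ell(T_j)\equiv0\pmod{\mathfrak p}$ for almost all $\mathfrak p$. By Chebotarev's theorem each $\sigma\in\mathrm{Gal}(K'/\mathbf Q)$ is the Frobenius of infinitely many $\mathfrak p$. Therefore $\sum\sigma(\mu_j)\ell(T_j)=0$ for all $\sigma$. The matrix $(\sigma\mu_j)$ has rank $r$, since the $\mu_j$ are independent over $\mathbf Q$. So every $\ell(T_j)$ is zero.

Thus the $T_j$, and with them $X_{\mathrm{nil}}$, lie in $\mathrm{ad}\,\mathfrak g\otimes K'$. Each of them spans an algebraic Lie algebra. In characteristic zero a Lie algebra generated by algebraic subalgebras is algebraic, [2, §7]. This gives (iii).

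Assume (iii). By [11], the connected group with Lie algebra $\mathrm{ad}\,\mathfrak g$ is a semidirect product $H\ltimes U$ with $H$ reductive and $U$ unipotent. Choose an $H$-equivariant linear section $s$ of $\mathfrak g\to\mathrm{ad}\,\mathfrak g$. For $X,Y\in\operatorname{Lie}H$ we have $[sX,sY]=X(sY)=s[X,Y]$. So $\mathfrak g=s(\operatorname{Lie}H)\ltimes\mathfrak n$, where $\mathfrak n$ is the inverse image of $\operatorname{Lie}U$. This ideal is nilpotent, and $H\ltimes\exp\mathfrak n$ is a group as required in (iv).

Assume (iv). In algebraic local coordinates the group law $F$ is an algebraic power series over $K$. By Eisenstein's theorem there is an integer $e>0$ such that, for all $n$, multiplication by $e^n$ makes the coefficients of degree $n$ integral. Then $e^{-2}F(e^2x,e^2y)$ is a law over $\mathcal O$. ∎

For instance, let $\mathbf Q$ act on the abelian Lie algebra $\mathbf Q^2$ by a matrix with eigenvalues $1\pm\sqrt2$. The semidirect product is not the Lie algebra of a formal group over any $\mathbf Z[1/N]$.

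4.2. *Theorem.* Let $G$ be any finite dimensional formal group law over $\mathcal O$, with Lie algebra $L$.

(i) The set of strict isomorphism classes of laws on $L$ is the product, over all $p$, of the corresponding sets for $L\otimes\mathcal O_{(p)}$. For all but finitely many $p$ this Lie algebra is good, and the factor at $p$ is given by theorem 3.6.

(ii) There are a linear algebraic group $E$ over $K$, an integer $N$ and a commutative law $A$ such that $G\simeq\hat E(A)$ over $\mathcal O[1/N]$. Here $\hat E$ is the formal completion of $E$. In particular, over $\mathcal O[1/N]$, the derived subgroup of $G$ and its quotient by the centre are those of $\hat E$.

(iii) If $L\otimes K$ is perfect or has trivial centre, then $G\simeq\hat E$ over $\mathcal O[1/N]$. In every other case there are $2^{\aleph_0}$ laws on $L$, no two of which become isomorphic after inverting finitely many primes.

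Proof. (i) Injectivity follows from $\mathcal O=\bigcap\mathcal O_{(p)}$. For surjectivity let a law $F_p$ on $L\otimes\mathcal O_{(p)}$ be given for each $p$. By lemma 1.1, the series $\psi_p=\psi_{G,F_p}$ is $p$-integral in degrees $<p$.

We construct $\chi=x+\chi_2+\cdots$ over $K$ such that every $\psi_p\chi^{-1}$ is $p$-integral, and $\chi_n$ is $p$-integral for $p>n$. Once the lower terms are chosen, the part of degree $n$ of $\psi_p\chi^{-1}$ is $\gamma_p-\chi_n$, where $\gamma_p$ is already determined and is $p$-integral for $p>n$. Since $K/\mathcal O=\bigoplus_pK/\mathcal O_{(p)}$, we can take $\chi_n\equiv\gamma_p$ modulo $\mathcal O_{(p)}$ for all $p$. The transform of $G$ by $\chi$ is strictly isomorphic to $F_p$ over each $\mathcal O_{(p)}$, and so has its coefficients in $\mathcal O$.

For the last statement, each $\mathcal O_{(p)}$ is a principal ideal domain. The maps $\mathrm{ad}$ and $\Lambda^2L\to L$ keep their ranks modulo almost all primes, and hence are split over almost all $\mathcal O_{(p)}$.

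(ii) Take $E$ from theorem 4.1. For suitable $N$, the Lie algebra $L[1/N]$ is good and $E$ extends to a smooth group scheme over $\mathcal O[1/N]$ with this Lie algebra. Apply theorem 3.5 with $\hat E$ as the given law, and proposition 2.1.

(iii) In the first case all the $V_q$ vanish. In the second case almost every factor in (i) has more than one element. So there remain $2^{\aleph_0}$ classes when changes at finitely many primes are disregarded. Allowing nonstrict isomorphisms only divides these by the countable group $\operatorname{Aut}(L\otimes K)$. ∎

4.3. *Remark.* Neither hypothesis of section 3 can be dropped. The Lie algebra $[X,Y]=pY$ over $\mathbf Z_{(p)}$ has trivial centre but is not good. It carries two nonisomorphic laws: $\hat{\mathbf G}_m$ acting on $\hat{\mathbf G}_a$ by $(1+x)^p$, and $\hat{\mathbf G}_a$ acting on $\hat{\mathbf G}_a$ by $\exp(px)$. In characteristic $p$, the law $(x+x',\,y+y'+xx'^p)$ has abelian Lie algebra and is not commutative.

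4.4. *Remark.* Defects also give a characterization of *QSymm*. By [7, 8] it is a polynomial ring on homogeneous generators. Its comultiplication is therefore an infinite dimensional law, whose Lie algebra is $L=\operatorname{Prim}(NSymm)$, where $NSymm=\mathbf Z\langle Z_1,Z_2,\dots\rangle$. Consider any graded Hopf algebra over $\mathbf Z$ that is polynomial on homogeneous generators of positive weight and has the same graded Lie algebra. *It is isomorphic to QSymm.*

Indeed, over $\mathbf Q$ there is a graded isomorphism $\psi$ that is the identity on $L$, and it intertwines the two adjoint representations. By the computation of lemma 1.1, a first defect of $\psi$ would take its values in the centre of $L/pL\subset\mathbf F_p\langle Z_1,Z_2,\dots\rangle$. This centre is zero. An element commuting with $Z_1$ is a polynomial in $Z_1$, and if it is nonconstant it does not commute with the Newton primitive $nZ_n+\cdots$ for $n>1$ prime to $p$.

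**Acknowledgement.** Comparing laws degree by degree is Lazard's method, and for abelian $L$ theorem 3.6 is the classical result of [6, 9, 10], part of which is used above. The study of commutators of curves goes back to Ditters, [5]; only their leading term is used in (2.3). Formula (0.1) is modelled on Jacobson's theorem that two $p$-operations on a Lie algebra differ by a semilinear map into the centre. Construction (3.3) is a variant of the Baer sum, and proposition 2.1 is a statement of isoclinism in the sense of P. Hall. In theorem 4.1 the equivalence of (iii) and (iv) is classical (Chevalley, Goto). The passage there from closure under $p$-th powers to algebraicity is the elementary linear case of [3, Theorem 2.3].
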